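\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Vreg}{V_{\operatorname{reg}}}
\newcommand{\orho}{\overline\rho}
\newcommand{\tphi}{\varphi^*}
\newcommand{\tx}{\mathbf x^*}
\newcommand{\by}{\mathbf y}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title{Sharp asymptotics for the continuum approximation of interacting particle systems in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study particles on the line whose interaction potential is convex away from the origin, with a singularity $|x|^{-a}$ for $0<a<1$ or $-\log|x|$ for $a=0$. The confinement is convex and may contain barriers. Kimura and van Meurs proved that the squared $H^{-(1-a)/2}$ distance between the discrete and the continuum minimiser is $O(n^{-1+a})$ for $a>0$ and $O(n^{-1}(\log n)^3)$ for $a=0$. Under the same assumptions, we show that it is asymptotic to a positive multiple of $n^{-2+2a}$ and of $n^{-2}\log n$ respectively. For $a>0$ we identify the first-order correction to the density. For $a=0$ the constant depends only on the number of soft edges. The proof compares the discrete and the continuum pressure, and then uses the convexity of the energy in the particle positions.
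\end{abstract}

\section{Introduction}

The subject of this paper is the error made when the minimiser of a particle energy is replaced by the minimiser of its continuum counterpart. The particle energy is
\[
E_n(\mathbf x)=\frac1{n^2}\sum_{0\le i<j\le n}V(x_j-x_i)+\frac1n\sum_{i=0}^nU(x_i),\qquad x_0<x_1<\dots<x_n,
\]
and the continuum energy of a probability measure $\rho$ on $\R$ is
\[
E(\rho)=\frac12\iint V(x-z)\,d\rho(x)\,d\rho(z)+\int U\,d\rho .
\]
Our hypotheses are exactly those of Kimura and van Meurs \cite{KM}.

\begin{ass}[$V$ and $U$]\label{ass}
Let $0\le a<1$. Put $V_a(x)=|x|^{-a}$ if $a>0$, and $V_0(x)=-\log|x|$. We assume that $V=V_a+\Vreg$ with $\Vreg\in C^2(\R)$, that $V$ is even, that it is convex on $(0,\infty)$, and that $V(x)/x\to0$ as $x\to\infty$.

The function $U:\R\to[0,\infty]$ is convex, has minimum $0$, and tends to $\infty$ as $|x|\to\infty$. The set $D(U)=\{U<\infty\}$ is a closed interval with non-empty interior, and $U\in C^2(D(U))$.
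\end{ass}

Then $E$ has a unique minimiser $\orho$, whose support is a compact interval, and $E_n$ has at least one minimiser $\tx$; see \cite{KM}. The density of $\tx$ is
\[
\tphi:=\frac1n\sum_{k=1}^n\chi_k,\qquad \chi_k:=\frac1{\ell_k^*}\one_{(x_{k-1}^*,x_k^*)},\qquad \ell_k^*:=x_k^*-x_{k-1}^* .
\]
The error $\tphi-\orho$ is measured in the norm
\[
\|\nu\|_{H^{-s}}^2:=\int_\R(1+\omega^2)^{-s}|\widehat\nu(\omega)|^2\,d\omega,\qquad s:=\frac{1-a}2,
\]
where $\widehat\nu(\omega)=\int e^{-2\pi i\omega x}\,d\nu(x)$. The main result of \cite{KM}, Theorem 1.2 there, is
\begin{equation}\label{old}
\|\tphi-\orho\|_{H^{-s}}^2\le C\begin{cases}n^{-1+a}&0<a<1,\\ n^{-1}(\log n)^3&a=0.\end{cases}
\end{equation}
The computations in that paper suggest a faster decay. We determine the true rate and the constant in front of it.

\subsection{Main result}

Proposition \ref{p:edge} shows that there are only two kinds of endpoints $t$ of $\supp\orho$. At a \emph{hard edge}, $\orho(x)$ is comparable to $|x-t|^{-s}$. At a \emph{soft edge}, it is comparable to $|x-t|^{1-s}$. For $a>0$, Lemma \ref{l:sigma} shows that there is a unique $\sigma\in H^{-s}(\R)$ with zero mass and support in $\supp\orho$ such that
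\begin{equation}\label{sigma}
V*\sigma+(1+a)\zeta(a)\,\orho^{\,a}\quad\text{is constant in the interior of }\supp\orho .
\end{equation}
Here $\zeta$ is the Riemann zeta function.

\begin{thm}[Sharp asymptotics]\label{t}
Let Assumption \ref{ass} hold, and for each $n$ let $\tx$ be any minimiser of $E_n$.

\emph{(i)} If $0<a<1$, then $\sigma\ne0$ and $n^{1-a}(\tphi-\orho)\to\sigma$ strongly in $H^{-s}(\R)$. In particular,
\[
\|\tphi-\orho\|_{H^{-s}}^2=\big(\|\sigma\|_{H^{-s}}^2+o(1)\big)\,n^{-2+2a}.
\]

\emph{(ii)} If $a=0$ and $n_{\rm soft}\in\{0,1,2\}$ is the number of soft edges, then
\[
\|\tphi-\orho\|_{H^{-1/2}}^2=\frac{1+n_{\rm soft}}2\,\frac{\log n}{n^2}+O\Big(\frac{\sqrt{\log n}}{n^2}\Big).
\]
Moreover, assign to the left and right edge the numbers $c_0$ and $c_1$, equal to $\frac14$ at a hard edge and to $\frac34$ at a soft edge. Then
\begin{equation}\label{logref}
\big\|n(\tphi-\orho)+c_0\chi_1+c_1\chi_n\big\|_{H^{-1/2}}\le C .
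\end{equation}
\end{thm}

We outline the proof for $a>0$. Step 1 establishes the two types of edge behaviour and the positivity of $\orho$ between the edges.

In Step 2 we place reference particles $\by$ at quantiles of $\rho=\orho+\eps\tau$, where $\eps\approx n^{-1+a}$ and $\tau$ is a smooth approximation of $\sigma$. The pressure at a point is the total force which the mass on its left exerts on the mass on its right. We show that the pressures of $\by$ and $\rho$ differ by $\eps a\zeta(a)\rho^{1+a}$, with an error bound that holds up to the edges.

In Step 3 we study
\begin{equation}\label{Q}
Q:=E_n(\tx)-E_n(\by)-\nabla E_n(\by)\cdot(\tx-\by).
\end{equation}
By convexity, $Q$ is a sum of non-negative terms. It controls the deformation which takes $\by$ to $\tx$, and hence $\|\tphi-\rho\|_{H^{-s}}^2$ up to $o(\eps^2)$. The minimality of $\tx$ gives
\begin{equation}\label{min}
Q\le-\nabla E_n(\by)\cdot(\tx-\by).
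\end{equation}

In Step 4 we express the right-hand side of \eqref{min} through the pressures. Its leading terms nearly cancel because of \eqref{sigma}, and so $Q/\eps^2$ is small. For $a=0$, the role of $\tau$ is taken over by a shift of the quantiles by $c_0$ and $c_1$.

\subsection{Remarks on Theorem \ref{t}}

\paragraph{No additional hypotheses} The potentials $U$ and $\Vreg$ are only $C^2$, and $U$ need not be strictly convex. The critical situation in which a soft edge lies exactly on a barrier is included.

\paragraph{Other distances} Let $a>0$. By (i) and the uniform bound on the supports, the primitive of $n^{1-a}(\tphi-\orho)$ converges in $H^{(1+a)/2}(\R)$, and therefore uniformly. Hence both the Kolmogorov distance and the $1$-Wasserstein distance between $\tphi$ and $\orho$ are asymptotic to positive multiples of $n^{-1+a}$. The same holds for the empirical measure of $\tx$, whose distribution function is within $O(1/n)$ of that of $\tphi$.

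\paragraph{The energy of $\tphi$} Let $a>0$. With the constant $\overline C$ of Lemma \ref{l:known} and $Z:=V*\orho+U-\overline C$,
\begin{equation}\label{Ediff}
E(\tphi)-E(\orho)=\tfrac12\|\tphi-\orho\|_V^2+\int Z\,d(\tphi-\orho).
\end{equation}
On the supports involved, $Z$ agrees with a fixed $H^s$ function which vanishes on $\supp\orho$. It annihilates $\sigma$ by Lemma \ref{l:sigma}, so $E(\tphi)-E(\orho)=o(n^{-1+a})$. Thus $E(\tphi)-E_n(\tx)$ and $E(\orho)-E_n(\tx)$ agree up to $o(n^{-1+a})$. This was left open in \cite[Sec.~1.3]{KM}.

\subsection{Position in the literature}

\paragraph{Energy estimates} The closest earlier result is \eqref{old}. Van Meurs and Tanaka \cite{MT} extended the underlying energy bounds for $a=0$ to $n$-dependent confinement. For a fixed smooth $U$ without barriers, their bound is $O(n^{-1}\log n)$. For $\Vreg=0$ and suitable $U$, Sandier and Serfaty \cite{SS} and Petrache and Serfaty \cite{PS} found the next term of the minimal energy. It has order $n^{-1}\log n$ or $n^{-1+a}$. Estimates on the size of energy differences therefore cannot give Theorem \ref{t}. The coefficient $\zeta(a)$ is familiar from the energy of equally spaced points; see \cite{BHS}.

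\paragraph{Log gases} If $V=V_0$ and $U$ is quadratic, or constant between two barriers, then $\tx$ is given by zeros of Hermite or Jacobi polynomials \cite[Sec.~6.7]{Sz}. The shifts $\frac34$ and $\frac14$ are visible in the classical asymptotics of these zeros. At positive temperature and for analytic $U$, corrections of order $1/n$ to smooth linear statistics are also known \cite{J,BG}. Our proof uses neither analyticity nor the algebraic structure of the logarithm.

\paragraph{Methods} We build on the properties of $\orho$ from \cite{KMreg} and on the boundary regularity theory of Ros-Oton and Serra \cite{RS}. Edge expansions with non-negative coefficients are already in \cite{KMreg}, as is interior positivity for smoother potentials. We need strict positivity and obtain it from a standard Hopf barrier. Convexity in the positions is the discrete form of McCann's displacement convexity \cite{Mc}. It is also central to Boursier's rigidity estimates for the circular Riesz gas \cite{B}. Measuring consistency through stresses is an established technique in atomistic-to-continuum analysis; see \cite{OT}.

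\paragraph{Organisation of the paper} Section \ref{s:not} collects the notation. Sections \ref{s:rho}--\ref{s:res} carry out Steps 1--4, and Section \ref{s:pf} proves Theorem \ref{t}. Section \ref{s:num} compares the result with the computations in \cite{KM}.

\section{Notation}\label{s:not}

\begin{center}
\begin{tabular}{ll}
$d(x)$ & $\min\{x,1-x\}$\\
$\hat k$ & $1+\min\{k,n-k\}$\\
$K$, $K_a$ & $-V'$ and $-V_a'$ on $(0,\infty)$\\
$\alpha$ & $a$ if $a>0$, and $1$ if $a=0$; thus $K_a(r)=\alpha r^{-1-a}$\\
$\gamma$, $\mu$ & $\gamma:=\frac2{3+a}$ and $\mu:=\frac34$; thus $\frac12<\gamma<\mu$\\
$\delta$ & $n^{-1/(1+a)}$; thus $\delta=o(n^{-1+a})$ if $a>0$\\
$\phi_r$ & an even, non-negative mollifier $r^{-1}\phi(\cdot/r)$ supported in $[-\frac r2,\frac r2]$\\
$T_\#$ & push-forward under the map $T$
\end{tabular}
\end{center}
For a function $f$ on $(0,1)$ and $0<\nu\le1$, we set
\[
[f]_\nu(x):=|f(x)|+\sup_{0<|z-x|\le d(x)/2}|f(z)-f(x)|\Big(\frac{d(x)}{|z-x|}\Big)^\nu .
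\]
Constants $C,c>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $V$ and $U$. Any further dependence is shown by a subscript. All statements are for sufficiently large $n$, and the threshold may depend on every parameter fixed beforehand.

We fix a smooth Whitney partition of unity $(\psi_J)$ on $(0,1)$. Here $\psi_J$ is supported in an interval $J$ of length $L_J$, and $|\psi_J'|\lesssim1/L_J$. The tripled intervals $J^*\subset(0,1)$ have bounded overlap, and $2L_J\le d\le CL_J$ on $J^*$.

\section{Properties of $\orho$ and $\sigma$}\label{s:rho}

\paragraph{Known results} By \cite[Props.~3.1, 3.2 and Sec.~6]{KM}, all minimisers $\tx$ lie in a fixed bounded interval. Moreover, we can change $V$ outside a large interval and subtract a constant so that $V$ has compact support, while keeping Assumption \ref{ass} and all minimisers. After an affine change of variables and a rescaling of the energies, $\supp\orho=[0,1]$. These operations preserve \eqref{sigma} and replace the $H^{-s}$ norm by an equivalent one. We work in this normalisation until the last paragraph of Section \ref{s:pf}.

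Note that $K$ is non-negative and non-increasing, and that $K\lesssim K_a$ and $V''\lesssim V_a''$. We fix $r_0>0$ such that $V''\ge\frac12V_a''$ on $(0,2r_0]$.

\begin{lem}[{\cite[Sec.~3]{KM}, \cite{KMreg}}]\label{l:known}
The norm given by $\|\nu\|_V^2:=\int(V*\nu)\,d\nu$ is equivalent to that of $H^{-s}(\R)$. The density $\orho$ is continuous on $(0,1)$, and $\orho\lesssim d^{-s}$. There is a constant $\overline C$ such that $V*\orho+U\ge\overline C$ on $\R$, with equality on $[0,1]$.
\end{lem}

In particular, convolution with $V$ is bounded from $H^{-s}$ to $H^s$.

\begin{lem}[{\cite[Thm.~1.2, Lem.~2.9]{RS}, \cite{G}}]\label{l:RS}
Let $t=1-s$ and $f\in L^\infty(0,1)$. Let $v\in H^t(\R)$ be the weak solution of $(-\Delta)^tv=f$ in $(0,1)$ with $v=0$ elsewhere. Then $v/d^t\in C^\eta([0,1])$ for some $\eta\in(0,\frac12)$. For $0<\nu<2t$, the $C^\nu$ seminorm of $v$ on $\{z:|z-x|\le d(x)/2\}$ is at most $C_\nu\|f\|_\infty d(x)^{t-\nu}$. For $\nu>1$ this means the $C^{\nu-1}$ seminorm of $v'$.

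For $I=(z_1,z_2)$ let $v_I(x):=[(x-z_1)(z_2-x)]_+^t$. Then $(-\Delta)^tv_I$ is constant on $I$, and the constant does not depend on $I$.
\end{lem}

\paragraph{Hard and soft edges}

\begin{prop}\label{p:edge}
There are $\beta_0,\beta_1\in\{1-s,2-s\}$, $\eta\in(0,\frac12)$ and a strictly positive $h\in C^\eta([0,1])$ such that
\begin{equation}\label{edge}
\orho(x)=x^{\beta_0-1}(1-x)^{\beta_1-1}h(x).
\end{equation}
Moreover, $[\orho]_\nu\le C_\nu\orho$ for all $\nu<1$. If $a>0$, this also holds for $\nu=1$, and $\orho\in C^1((0,1))$. Every hard edge is an endpoint of $D(U)$.
\end{prop}

\begin{proof}
\emph{Step 1: decomposition.} Let $t=1-s$. The operator $v\mapsto-(V_a*v)''$ is a positive multiple of $(-\Delta)^t$. Let $v$ be the solution from Lemma \ref{l:RS} of
\[
-(V_a*v)''=(U+\Vreg*\orho)''\quad\text{in }(0,1).
\]
Set $v_0=v_{(0,1)}/x$ and $v_1=v_{(0,1)}/(1-x)$. Differentiating the identity for $v_I$ with respect to the endpoints of $I$ shows that $V_a*v_0$ and $V_a*v_1$ are affine on $(0,1)$.

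Since $v_0$ and $v_1$ have different centres of mass, we can choose $A_0,A_1$ such that $f:=\orho-v-A_0v_0-A_1v_1$ satisfies $\int f=\int xf=0$. By Lemma \ref{l:known}, $V_a*f$ is affine on $(0,1)$. Hence $\int(V_a*f)f=0$, and this double integral converges absolutely because $|f|\lesssim d^{-s}$. The kernel $V_a$ is strictly positive definite on such functions of zero mass, so $f=0$. Thus
\begin{equation}\label{dec}
\orho(x)=[x(1-x)]^t\Big(\frac{A_0}x+\frac{A_1}{1-x}+H(x)\Big),\qquad H\in C^\eta([0,1]),
\end{equation}
and $A_0,A_1\ge0$ since $\orho\ge0$. This gives \eqref{edge} with $h\in C^\eta([0,1])$, where $\beta_i=1-s$ if $A_i>0$ and $\beta_i=2-s$ otherwise.

\emph{Step 2: positivity.} Let $\mathcal Lf:=-(V*f)''$. Then $\mathcal L\orho=U''\ge0$ in $(0,1)$. For $f\in C_c^\infty(\R)$, integration by parts gives
\begin{equation}\label{L}
\mathcal Lf(x)=\int_0^\infty V''(r)\big(2f(x)-f(x+r)-f(x-r)\big)\,dr .
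\end{equation}
Let $I\subset(0,1)$ be an open interval of length at most $r_0$ with an endpoint $z\in(0,1)$ at which $\orho(z)>0$. Take a smooth bump $\psi\ge0$ supported in $\{\orho>0\}\setminus\overline I$, within distance $r_0$ of $z$. On $I$, the function $\mathcal Lv_I$ is bounded, and $\mathcal L\psi$ has a negative upper bound by \eqref{L}. After multiplying $\psi$ by a constant, we have $\mathcal L(v_I+\psi)\le-1$ on $I$.

Choose $\theta>0$ with $\orho\ge\theta\psi$, and put $f=\orho-\theta(v_I+\psi)$. Then $\mathcal Lf\ge\theta$ on $I$ and $f\ge-\theta v_I$ on $\R$. By \eqref{L}, a global minimum point of $f*\phi_r$ lies within distance $r$ of $\R\setminus I$. At such a point $f*\phi_r\ge-C\theta r^t$. Letting $r\to0$ yields $\orho\ge\theta v_I$ on $I$.

Finitely many applications of this fact give $\orho\gtrsim d^t$ on $(0,1)$. Hence $h>0$ on $[0,1]$. The bounds on $[\orho]_\nu$ and the $C^1$ regularity now follow from \eqref{dec} and Lemma \ref{l:RS}, since $2t=1+a$.

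\emph{Step 3: hard edges.} Since $a+s<1$, the function $V*\orho$ is continuous by H\"older's inequality. If $0$ is hard, then $(V*\orho)'(x)=\int K(z-x)\orho(z)\,dz\to\infty$ as $x\uparrow0$. If $0$ were interior to $D(U)$, this would force $V*\orho+U<\overline C$ just to the left of $0$.
\end{proof}

\paragraph{The correction $\sigma$} Let $\mathcal X$ be the closed subspace of $H^{-s}(\R)$ of distributions with zero mass and support in $[0,1]$. Functions on $(0,1)$ are extended by zero.

\begin{lem}\label{l:sigma}
Let $a>0$. If $f\in C^1((0,1))$ and $|f|+d|f'|\le d^{-as}\one_{\{d\le L\}}$, then $\|f\|_{H^s}\lesssim L^{a^2/2}$. In particular,
\[
g:=(1+a)\zeta(a)\orho^{\,a}\in H^s(\R).
\]
The set $\mathcal X\cap C_c^\infty((0,1))$ is dense in $\mathcal X$. Problem \eqref{sigma} has a unique solution $\sigma\in\mathcal X$, and $\sigma\ne0$.
\end{lem}

\begin{proof}
By scaling, $\|\psi_Jf\|_{H^s}\lesssim L_J^{-as+1/2-s}=L_J^{a^2/2}$. Summing over $L_J\le L$ proves the first claim. Density follows by contracting towards $\frac12$ and mollifying. Therefore \eqref{sigma} is equivalent to $\langle V*\sigma+g,\nu\rangle=0$ for all $\nu\in\mathcal X$, which has a unique solution by the Riesz representation theorem. Finally, $\zeta(a)<0$, and $\orho$ is not constant by \eqref{edge}. Hence $\sigma\ne0$.
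\end{proof}

\section{The reference configuration and its pressure}\label{s:ref}

\paragraph{Construction} If $a>0$, fix any $\tau\in\mathcal X\cap C_c^\infty((0,1))$ and set $\kappa_0=\kappa_1=0$. If $a=0$, set $\tau=0$ and $\kappa_i=(\beta_i-1)/2$, so that $c_i=\frac12+\kappa_i=\beta_i/2$. Put
\[
N:=n+1+\kappa_0+\kappa_1,\qquad\eps:=N^{-1+a},\qquad\rho:=\orho+\eps\tau .
\]
For large $n$, $\rho$ is a probability density with $\rho\asymp\orho$ and $[\rho]_\mu\lesssim\orho$. The constants here do not depend on $\tau$. Define $X$ by
\[
N\int_0^{X(t)}\rho=t+\tfrac12+\kappa_0 .
\]
The reference configuration $\by$ and the cell boundaries $b_k$ are
\[
y_0=b_0=0,\qquad y_n=b_{n+1}=1,\qquad y_i=X(i)\ \ (0<i<n),\qquad b_k=X(k-\tfrac12)\ \ (1\le k\le n).
\]
The gap $I_k:=(y_{k-1},y_k)$ has length $\ell_k$ and contains $b_k$. The cell $\Lambda_i:=(b_i,b_{i+1})$ has length $\lambda_i$ and $\rho$-mass $m_i/N$. Here $m_0=1+\kappa_0$, $m_n=1+\kappa_1$, and $m_i=1$ otherwise. From \eqref{edge} we get, for $1\le k\le n$,
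\begin{equation}\label{geo}
y_k\asymp b_k\asymp\Big(\frac kn\Big)^{1/\beta_0},\qquad
\ell_k\asymp\lambda_{k-1}\asymp\lambda_k\asymp\frac{d(b_k)}{\hat k}\asymp\frac1{n\orho(b_k)},
\end{equation}
and the mirrored statements at the right edge. Since $\gamma\le1/\beta_i\le2/(1+a)$, it follows that
\begin{equation}\label{geo2}
\ell_k\lesssim\hat k^{-1}(\hat k/n)^\gamma,\qquad n^{-2}\ell_k^{-a}\lesssim\delta^2 .
\end{equation}

\paragraph{The pressures} We include only the singular part of the force in the pressures, and set
\[
P(x):=\int_0^x\!\int_x^1K_a(z'-z)\rho(z')\rho(z)\,dz'dz,\qquad
\widetilde P_k:=\frac1{N^2}\sum_{i<k\le j}m_im_jK_a(y_j-y_i).
\]
The other forces are collected in $\Phi:=(\Vreg*\rho+U)'$, which is bounded in $C^1([0,1])$.

\begin{lem}[Continuum pressure]\label{l:P}
On $(0,1)$ we have $P'=(-\Phi+\eps(V*\tau)')\rho$. Thus $P$ extends continuously to $[0,1]$. It vanishes at every soft edge.
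\end{lem}

\begin{proof}
If $V_a$ is replaced by $\min\{V_a,V_a(r)\}$, then direct differentiation gives $P'=\rho\,(V_a*\rho)'$. Since $\rho$ is locally H\"older continuous with an exponent larger than $a$, the right-hand side converges locally uniformly as $r\to0$. The formula follows from Lemma \ref{l:known}. If $0$ is soft, we split the integral at $z'=2x$ and find
\[
P(x)\lesssim x^2+x^{\beta_0}\int_0^1z^{-1-a}\rho(z)\,dz\to0\qquad\text{as }x\to0.\qedhere
\]
\end{proof}

\begin{prop}[Discrete pressure]\label{p:P}
For $1\le k\le n$,
\[
\widetilde P_k-P(b_k)=\eps\,\alpha\zeta(a)\rho(b_k)^{1+a}+O\big(n^{-2}\ell_k^{-1-a}\hat k^{-\gamma}\big).
\]
\end{prop}

\begin{proof}
By symmetry we may take $k\le(n+1)/2$. Put $\ell=1/(N\rho(b_k))\asymp\ell_k$. Let $\xi_i$ be independent random variables whose laws are the normalised restrictions of $\rho$ to $\Lambda_i$. Then
\begin{equation}\label{Dij}
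N^2(\widetilde P_k-P(b_k))=\sum_{i<k\le j}m_im_j\Delta_{ij},\qquad\Delta_{ij}:=K_a(y_j-y_i)-\EE K_a(\xi_j-\xi_i).
\end{equation}
We must show that this sum equals $\ell^{-1-a}(\alpha\zeta(a)+O(k^{-\gamma}))$.

Since $X'=1/(N\rho\circ X)$ and $[\rho]_\mu\lesssim\rho$, the relative oscillation of $X'$ on $[i-\frac12,i+\frac12]$ is $O(\hat\imath^{-\mu})$ for $0<i<n$. Therefore
\begin{equation}\label{wi}
|\EE\xi_i-y_i|\lesssim w_i:=\lambda_i\hat\imath^{-\mu}.
\end{equation}
This bound is trivial for $i=0,n$. We write $m=j-i$ and $Y=(\xi_j-y_j)-(\xi_i-y_i)$.

\emph{Step 1: pairs with $m>k/4$.} If $m=1$, then $k\le3$. In this case $|\Delta_{ij}|\lesssim\ell^{-1-a}$, because $a<1$ and both laws have density $O(1/\ell)$ within distance $c\ell$ of $b_k$. This is an admissible error.

Let $m\ge2$. As $m>j/5$, the mass between $\Lambda_i$ and $\Lambda_j$ is at least $cj/n$. So the distance between these cells is at least $cy_j$. By \eqref{geo}, $Y^2\lesssim\lambda_i^2+\lambda_j^2\lesssim(w_i+w_j)y_j$. Taylor's formula and \eqref{wi} give
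\[
|\Delta_{ij}|\lesssim(w_i+w_j)y_j^{-2-a}.
\]
From \eqref{geo}, $1/\beta_0\ge\gamma>\frac12$ and $\mu>\gamma$ we obtain
\[
\sum_{i<k}w_i\lesssim y_kk^{-\gamma}\sum_{i\ge1}i^{\gamma-1-\mu}\lesssim y_kk^{-\gamma},\qquad
\sum_{j\ge k}y_j^{-2-a}\lesssim ky_k^{-2-a}.
\]
In the same way $\sum_{j>n/2}w_j\lesssim n^{-\gamma}$, and so
\[
\sum_{j\ge k}w_jy_j^{-2-a}\lesssim y_k^{-1-a}\sum_{j\ge k}j^{-1-\mu}+n^{-\gamma}\lesssim k^{-\gamma}y_k^{-1-a}.
\]
As $y_k\asymp k\ell$, these pairs contribute $O(k^{1-\gamma}y_k^{-1-a})=O(k^{-\gamma}\ell^{-1-a})$ to \eqref{Dij}.

\emph{Step 2: pairs with $m\le k/4$.} There are exactly $m$ such pairs for each $m$, and for them $m_i=m_j=1$. Write $\xi_j=X(j+\upsilon)$ and $\xi_i=X(i+\upsilon')$, with $\upsilon,\upsilon'$ independent and uniform on $[-\frac12,\frac12]$. On $[i-\frac12,j+\frac12]$ we have $X'\asymp\ell$ and $X'=\ell(1+O((m/k)^\mu))$. Hence
\[
y_j-y_i=m\ell\big(1+O((m/k)^\mu)\big),\qquad Y=\ell(\upsilon-\upsilon')+O(\ell(m/k)^\mu).
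\]
Let $r_m:=K_a(m)-\EE K_a(m+\upsilon-\upsilon')$, which is $O(m^{-3-a})$. For $m\ge2$, all arguments of $K_a''$ in
\[
\Delta_{ij}=-K_a'(y_j-y_i)\EE Y-\EE\int_0^1(1-t)Y^2K_a''(y_j-y_i+tY)\,dt
\]
are comparable to $m\ell$. We use \eqref{wi} for the first term and compare the second with the same formula for $r_m$. The two errors are $O(\ell^{-1-a}m^{-2-a}k^{-\mu})$ and $O(\ell^{-1-a}m^{-3-a}(m/k)^\mu)$. Thus
\[
\Delta_{ij}=\ell^{-1-a}\big(r_m+O(m^{-2}k^{-\mu})\big).
\]
This also holds for $m=1$, because then $\xi_j-\xi_i=\ell(1+\upsilon-\upsilon')(1+O(k^{-\mu}))$. Since $k^{-\mu}\log k\lesssim k^{-\gamma}$, these pairs contribute $\ell^{-1-a}(\sum_{m\ge1}mr_m+O(k^{-\gamma}))$.

\emph{Step 3: the lattice sum.} The density of $\upsilon-\upsilon'$ is $(1-|z|)_+$. The function $\sum_{m\le M}m(1-|z-m|)_+$ equals $z$ on $[0,M]$ and $M(M+1-z)$ on $[M,M+1]$. Hence
\[
\sum_{m\le M}mr_m=\alpha\Big(\sum_{m\le M}m^{-a}-\frac{M^{1-a}}{1-a}-\frac{M^{-a}}2\Big)+o(1)\to\alpha\zeta(a)
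\]
by the Euler--Maclaurin formula. For $a=0$ the limit is $\zeta(0)=-\frac12$.
\end{proof}

\section{Estimates in terms of $Q$}\label{s:Q}

Let $u_i:=x_i^*-y_i$, and let $u:[0,1]\to\R$ be affine on each $I_k$ with $u(y_i)=u_i$. Then $|u|\le C$, and $T(x):=x+u(x)$ is increasing. We define the strains
\[
e(x,z):=\frac{u(x)-u(z)}{x-z}>-1,\qquad e_k:=e(y_{k-1},y_k)=\frac{\ell_k^*}{\ell_k}-1 .
\]
We also use the finite measure $d\fm:=|x-z|^{-a}\orho(x)\orho(z)\,dx\,dz$ and the convex function
\[
\Psi(e):=V_a(1+e)-V_a(1)+\alpha e\gtrsim\min\{e^2,|e|\}.
\]
The quantity \eqref{Q} is a sum of Taylor remainders:
\[
Q=\frac1{n^2}\sum_{i<j}B\big(y_j-y_i,e(y_i,y_j)\big)+\frac1n\sum_iB_U(y_i,u_i),
\]
where
\[
B(r,e):=V(r+re)-V(r)-V'(r)re,\qquad B_U(x,v):=U(x+v)-U(x)-U'(x)v .
\]
Both are non-negative, and
\begin{equation}\label{B}
B(r,e)\lesssim r^{-a}\Psi(e)\quad\text{for all }r>0,\qquad B(r,e)\gtrsim r^{-a}\Psi(e)\quad\text{for }r\le r_0 .
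\end{equation}
Indeed, comparing $V''$ with $V_a''$ gives the upper bound, and also the lower bound when $e\le1$. For $e>1$ we use $B(r,e)\ge eB(r,1)$ and $\Psi(e)\le\alpha e$.

The function $\Psi$ grows only linearly, so the gaps next to an edge need separate attention. We start with hard edges. The next lemma has an obvious mirror image at $1$.

\begin{lem}[Particles at a hard edge]\label{l:hard}
If $0$ is a hard edge, then $x_0^*=0$ and $\ell_k^*\lesssim(k/n)^{1/\beta_0}$ for $1\le k\le cn$.
\end{lem}

\begin{proof}
Let $\Pi_k:=n^{-2}\sum_{i<k\le j}K(x_j^*-x_i^*)$ and $\pi_n:=\partial_0E_n(\tx)$. We sum $\partial_iE_n(\tx)$ over $i<k$. The terms with $0<i<n$ vanish, and so
\begin{equation}\label{bal}
\Pi_k+\frac1n\sum_{i<k}U'(x_i^*)=\pi_n\qquad(1\le k\le n).
\end{equation}
By \eqref{old}, $\frac1n\sum_i\delta_{x_i^*}$ converges weakly to $\orho$. Fix a small $x>0$, and choose $k$ with $x_{k-1}^*<x\le x_k^*$. Then \eqref{bal} gives
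\[
\liminf_{n\to\infty}\pi_n\ge K(3x)\int_0^x\orho\int_x^{2x}\orho-C\int_0^x\orho\ge c-Cx^{\beta_0},
\]
since $2\beta_0=1+a$. Thus $\pi_n\gtrsim1$. So $x_0^*$ is the left endpoint of $D(U)$, which is $0$ by Proposition \ref{p:edge}.

Now \eqref{bal} shows that $\Pi_l\lesssim\pi_n$ for all $l$, and that $\Pi_k\ge\pi_n/2$ for $k\le cn$. Given $i<j$, choose $l$ halfway between them. At least $(j-i)^2/4$ of the pairs in $\Pi_l$ have both indices in $[i,j]$. Hence $n^{-2}K(x_j^*-x_i^*)\lesssim\pi_n(j-i)^{-2}$. For $k\le cn$ and any integer $M\ge1$, splitting $\Pi_k$ at $j=k+M$ gives
\[
\frac{\pi_n}2\le k\Big(\frac M{n^2}K(\ell_k^*)+\frac{C\pi_n}M\Big).
\]
With $M=\lceil4Ck\rceil$ we obtain $K(\ell_k^*)\gtrsim(n/k)^2$, which implies the claim.
\end{proof}

Lemmas \ref{l:P} and \ref{l:hard} show that, whatever the types of the edges,
\begin{equation}\label{bdry}
P(0)u_0=P(1)u_n=0 .
\end{equation}

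\begin{lem}[Control of the strain]\label{l:strain}
We have
\begin{equation}\label{strain}
\iint\Psi(e)\,d\fm\lesssim\frac1{n^2}\sum_{i<j}(y_j-y_i)^{-a}\Psi(e(y_i,y_j))\lesssim Q .
\end{equation}
Consequently, for every bounded $W\ge0$,
\begin{equation}\label{W}
\iint W|e|\,d\fm\lesssim\|W\|_{L^2(\fm)}\sqrt Q+\|W\|_\infty Q .
\end{equation}
\end{lem}

\begin{proof}
Let $|i-j|\ge2$. On $I_i\times I_j$, the strain $e$ is a quotient of affine functions. Its values therefore lie between those at the four corners, and $\Psi(e)$ is at most the sum of its corner values. By \eqref{geo}, all values of $|x-z|$ on this rectangle are comparable, and each gap has mass $O(1/n)$. If $|i-j|\le1$, then $\Psi(e)\le\Psi(e_i)+\Psi(e_j)$ on $I_i\times I_j$, and $\fm(I_i\times I_j)\lesssim n^{-2}\ell_i^{-a}$ by \eqref{edge} and scaling. This proves the first inequality in \eqref{strain}.

For the second, \eqref{B} handles the pairs with $y_j-y_i\le r_0$. Fix an integer $M$ such that these include all pairs with $j-i\le n/M+1$. For any other pair, set $i_l=i+\lfloor l(j-i)/M\rfloor$. Then $e(y_i,y_j)$ is a convex combination of the $e(y_{i_{l-1}},y_{i_l})$, $1\le l\le M$. So the term of $(i,j)$ is at most the sum of the terms of these $M$ short pairs. Each short pair is used at most $2M^2$ times.

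Finally, \eqref{W} follows from $|e|\lesssim\sqrt{\Psi(e)}+\Psi(e)$.
\end{proof}

\begin{lem}[Control of the displacement]\label{l:u}
We have
\[
\int u^2\orho\lesssim Q,\qquad\sum_{i=0}^n\Big(\lambda_i+\frac1n\Big)|u_i|\lesssim\int_0^1|u|(1+\orho)\lesssim\sqrt Q,\qquad\|T_\#\orho-\orho\|_{H^{-s}}^2\lesssim Q .
\]
\end{lem}

\begin{proof}
Since $u$ is bounded, $(u(x)-u(z))^2\lesssim\Psi(e(x,z))$. By \eqref{strain}, the variance of $u$ under $\orho$ is $O(Q)$. For the first bound it thus suffices to find a fixed compact interval in $(0,1)$ on which the mean of $u$ is $O(\sqrt Q)$.

Suppose that one edge, say $0$, is hard. Let $\bar u_m$ be the mean of $u$ over $J_m=[2^{-m-1},2^{-m}]$, $m\ge1$. On $J_m\times J_{m+1}$, the density of $\fm$ is at least $c2^{m(a+2s)}=c2^m$. Hence $|\bar u_m-\bar u_{m+1}|\lesssim\iint_{J_m\times J_{m+1}}|e|\,d\fm$. As $\bar u_m\to u_0=0$, \eqref{W} gives $|\bar u_1|\lesssim\sqrt Q+Q$. Since also $|\bar u_1|\le C$, we get $|\bar u_1|\lesssim\sqrt Q$.

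Suppose that both edges are soft. Consider the pressure of $\orho$ with $K$ in place of $K_a$. It is positive on $(0,1)$. By the proof of Lemma \ref{l:P}, it vanishes at $0$ and $1$ and has derivative $-U'\orho$. So $U'$ changes sign, and $U''\ge c$ on some interval in $(0,1)$. For $y_i$ in the middle third of this interval, $B_U(y_i,u_i)\gtrsim\min\{u_i^2,|u_i|\}\gtrsim u_i^2$. Thus the integral of $u^2$ over the middle fifth is $O(Q)$. This proves the first bound.

The second bound follows from \eqref{geo}, the fact that $u$ is affine on each gap, and the Cauchy--Schwarz inequality with $\int_0^1 1/\orho<\infty$.

For the third, the analogue of \eqref{Ediff} and Lemma \ref{l:known} give $\frac12\|T_\#\orho-\orho\|_V^2\le E(T_\#\orho)-E(\orho)$. Let $\overline P$ and $\overline\Phi$ denote $P$ and $\Phi$ for $\tau=0$. By Fubini's theorem,
\[
E(T_\#\orho)-E(\orho)=\frac12\iint B(|x-z|,e)\,d\orho\,d\orho+\int B_U(x,u)\,d\orho+\int_0^1\big(\overline\Phi u\orho-\overline Pu'\big).
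\]
The last integral equals $-\int_0^1(\overline Pu)'$, which vanishes as in \eqref{bdry}. The other two are $O(Q)$ by \eqref{B}, \eqref{strain} and $B_U(x,u)\lesssim u^2$.
\end{proof}

The error in Proposition \ref{p:P} will enter through
\[
R:=\frac1{n^2}\sum_{k=1}^n\ell_k^{-a}\hat k^{-\gamma}|e_k| .
\]

\begin{lem}[Bound on $R$]\label{l:R}
For every $\theta>0$ we have $R\le\theta Q+C_\theta\delta^2$.
\end{lem}

\begin{proof}
We use $|e_k|\lesssim\sqrt{\Psi(e_k)}+\Psi(e_k)$, \eqref{geo2}, \eqref{strain} and $2\gamma>1$. They show that the terms with $\hat k>k_0$ contribute at most $C\delta\sqrt Q+Ck_0^{-\gamma}Q$. Fix $k_0$ so large that this is at most $\frac\theta2Q+C_\theta\delta^2$.

By symmetry, it remains to treat each $k\le k_0$. If $0$ is hard, then $|e_k|\le C_\theta$ by Lemma \ref{l:hard}, and \eqref{geo2} applies. If $0$ is soft, fix $j_0\ge k_0$. If $\ell_k^*\le2y_{j_0}$, then $|e_k|\le C_{j_0}$, and \eqref{geo2} applies again. Otherwise $1+e(y_0,y_j)\ge\ell_k^*/y_j\ge2$ for $k_0\le j\le j_0$. Then \eqref{strain} and \eqref{geo} yield
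\[
Q\gtrsim\frac{\ell_k^*}{n^2}\sum_{j=k_0}^{j_0}y_j^{-1-a}\ge c_{k_0}\frac{\ell_k^{-a}|e_k|}{n^2}\sum_{j=k_0}^{j_0}j^{-(1+a)\gamma}.
\]
The last sum diverges as $j_0\to\infty$, because $(1+a)\gamma<1$. For $j_0$ large, the $k$-th term of $R$ is therefore at most $\theta Q/(4k_0)$.
\end{proof}

\begin{lem}[From $T_\#\rho$ to $\tphi$]\label{l:phi}
We have
\[
\big\|NT_\#\rho-n\tphi-(\tfrac12+\kappa_0)\chi_1-(\tfrac12+\kappa_1)\chi_n\big\|_{H^{-s}}^2\lesssim\max_k(\ell_k^*)^{-a}.
\]
\end{lem}

\begin{proof}
The number $N\int_{I_k}\rho$ equals $\frac32+\kappa_0$ for $k=1$, $\frac32+\kappa_1$ for $k=n$, and $1$ otherwise. So the function inside the norm is $\sum_kF_k'$, where $F_k(x)=f_k((x-x_{k-1}^*)/\ell_k^*)$, the function $f_k$ is continuous and supported in $[0,1]$, and
\[
f_k'(z)=N\ell_k\rho(y_{k-1}+\ell_kz)-N\int_{I_k}\rho=O\big(\hat k^{-\gamma}d(z)^{-s}\big)\qquad(0<z<1).
\]
Let $\mathcal G(F):=\iint(F(x)-F(z))^2|x-z|^{-2-a}\,dx\,dz$. It is a constant multiple of $\int|\omega|^{-2s}|\widehat{F'}|^2$, and also of $\int(V_a*F')F'$. Hence $\|F'\|_{H^{-s}}^2\lesssim\mathcal G(F)$, and
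\[
\mathcal G(F_k)=(\ell_k^*)^{-a}\mathcal G(f_k)\lesssim(\ell_k^*)^{-a}\hat k^{-2\gamma}.
\]
For each $(x,z)$, at most two of the differences $F_k(x)-F_k(z)$ are non-zero. Thus $\mathcal G(\sum F_k)\le2\sum\mathcal G(F_k)$, and $2\gamma>1$ gives the claim.
\end{proof}

\section{Estimates on the residual force}\label{s:res}

We now compute the right-hand side of \eqref{min}.

\begin{prop}[The residual]\label{p:res}
There is a function $p$ on $(0,1)$, independent of $n$ and $\tau$, such that
\[
\frac{n^2}{N^2}\nabla E_n(\by)\cdot(\tx-\by)=\eps\int_0^1\big((V*\tau)'u\orho-pu'\big)+O\Big(R+\big(n^{-1}+C_\tau\eps^2\big)\sqrt Q\Big).
\]
If $a>0$, then $p=a\zeta(a)\orho^{\,1+a}$. If $a=0$, then $[p]_\gamma\lesssim\orho\,d^{\eta'}$ for some $\eta'>0$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to pressures.} Denote the left-hand side by $G$. Then
\[
G=-\sum_{k=1}^nP_k\ell_ke_k+\frac1N\sum_{i=0}^n\Phi_iu_i,
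\]
where
\[
P_k:=\frac1{N^2}\sum_{i<k\le j}K_a(y_j-y_i),\qquad
\Phi_i:=\frac1N\sum_{j=0}^n\Vreg'(y_i-y_j)+\frac nNU'(y_i).
\]
Since $\Vreg'$ and $\Phi$ are Lipschitz, we have $\Phi_i=\Phi(y_i)+O(1/n)$ and
\[
\frac{\Phi_i}N-\int_{\Lambda_i}\Phi\rho=\frac{1-m_i}N\Phi(y_i)+O\Big(\frac1n\Big(\lambda_i+\frac1n\Big)\Big).
\]
For any function $q$ on $[0,1]$, summation by parts gives
\begin{equation}\label{sbp}
\sum_{k=1}^nq(b_k)\ell_ke_k+\sum_{i=0}^n\big(q(b_{i+1})-q(b_i)\big)u_i=q(1)u_n-q(0)u_0 .
\end{equation}
For $q=P$ the right-hand side vanishes by \eqref{bdry}. We add this identity to $G$ and use Lemmas \ref{l:P} and \ref{l:u}. The result is
\begin{multline}\label{G}
G=-\sum_k\big(P_k-P(b_k)\big)\ell_ke_k+\eps\sum_iu_i\int_{\Lambda_i}(V*\tau)'\rho\\
-\frac{\kappa_0\Phi(0)u_0+\kappa_1\Phi(1)u_n}N+O\big(n^{-1}\sqrt Q\big).
\end{multline}
If $[f]_\gamma\lesssim\orho^{\,1+a}$, then $\eps\int_{I_k}|f-f(b_k)|\lesssim n^{-2}\ell_k^{-a}\hat k^{-\gamma}$ by \eqref{geo}. In the two outermost gaps this uses $s(1+a)<1$. For such $f$ we therefore have
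\begin{equation}\label{sumint}
\eps\sum_kf(b_k)\ell_ke_k=\eps\int_0^1fu'+O(R).
\end{equation}

\emph{Step 2: the case $a>0$.} Here $\kappa_i=0$ and $P_k=\widetilde P_k$. By Proposition \ref{p:P} and \eqref{sumint}, the first term in \eqref{G} is $-\eps a\zeta(a)\int\rho^{1+a}u'+O(R)$. In the second term we replace $u_i$ by $u$. The error is at most
\[
C_\tau n^{a-2}\sum_k\ell_k|e_k|\le C_\tau R\max_kn^a\ell_k^{1+a}\hat k^\gamma .
\]
By \eqref{geo2}, $\ell_k\lesssim(n\hat k)^{-1/2}$, so the maximum is $O(n^{\max\{\gamma,(1+a)/2\}-1})$. The error is thus at most $R$ for large $n$. Finally we replace $\rho$ by $\orho$ in both terms. The function $\rho^{1+a}-\orho^{\,1+a}$ is compactly supported in $(0,1)$ and has $C^1$ norm at most $C_\tau\eps$. After an integration by parts, this replacement costs $C_\tau\eps^2\int|u|\le C_\tau\eps^2\sqrt Q$.

\emph{Step 3: the case $a=0$.} Here $\eps=1/N$, $\rho=\orho$, and
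\[
P_k=\widetilde P_k-\frac{\kappa_0}{N^2}\sum_{j\ge k}\frac{m_j}{y_j}-\frac{\kappa_1}{N^2}\sum_{i<k}\frac{m_i}{1-y_i}+\frac{\kappa_0\kappa_1}{N^2}.
\]
The oscillations of $1/z$ over the cells $\Lambda_j$, $j\ge k$, add up to at most $1/b_k$. So $N^{-1}\sum_{j\ge k}m_j/y_j$ differs from $\int_{b_k}^1\orho(z)z^{-1}dz$ by $O(1/(nb_k))$. The other sum is analogous. Since $d(b_k)\asymp\hat k\ell_k$, Proposition \ref{p:P} gives $P_k-P(b_k)=\eps\tilde p(b_k)+O(n^{-2}\ell_k^{-1}\hat k^{-\gamma})$, where
\[
\tilde p(x):=-\frac{\orho(x)}2-\kappa_0\int_x^1\frac{\orho(z)}z\,dz-\kappa_1\int_0^x\frac{\orho(z)}{1-z}\,dz .
\]
Let $q$ be affine with $q(0)=\kappa_0\Phi(0)$ and $q(1)=-\kappa_1\Phi(1)$, and put $p:=\tilde p-q$. By \eqref{sbp} and Lemma \ref{l:u}, the contribution of $q$ to \eqref{G} cancels the boundary terms up to $O(n^{-1}\sqrt Q)$. In view of \eqref{sumint}, it only remains to bound $[p]_\gamma$.

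Near $0$, \eqref{edge} gives $\orho(x)=h(0)x^{\beta_0-1}+O(x^{\beta_0-1+\eta})$. Because $\kappa_0=(\beta_0-1)/2$, the terms of order $x^{\beta_0-1}$ in $\tilde p$ cancel. If $0$ is hard, bounded terms are $O(x^{\beta_0-1+\eta})$, and so $|p|\lesssim\orho\,x^\eta$. If $0$ is soft, then
\[
\tilde p(x)=-\kappa_0\int_0^1\frac{\orho(z)}z\,dz+O(x^{1/2+\eta}).
\]
In this case $\orho$ is H\"older continuous across $0$, so its Hilbert transform $(V_0*\orho)'$ is continuous at $0$. This transform equals $-\Phi$ on $(0,1)$. Hence $\int\orho(z)z^{-1}dz=-\Phi(0)$, and again $|p|\lesssim\orho\,x^\eta$.

The right edge is symmetric, so $|p|\lesssim\orho\,d^\eta$ on $(0,1)$. Also $[p]_\mu\lesssim\orho$, since $|(p+\orho/2)'|\lesssim\orho/d$. Interpolating between these bounds gives $[p]_\gamma\lesssim\orho\,d^{\eta(1-\gamma/\mu)}$.
\end{proof}

The next lemma, a weighted estimate in the style of Young integration, uses the strain at all scales.

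\begin{lem}\label{l:young}
Let $A,\eta>0$, and let $f$ satisfy $[f]_\gamma\le\orho\min\{\orho^{\,a},A\,d^{\eta-a/2}\}$ on $(0,1)$. Then for every $\theta>0$,
\[
\eps\Big|\int_0^1fu'\Big|\le C_\eta A\,\eps\sqrt Q+\theta Q+C_\theta\delta^2 .
\]
\end{lem}

\begin{proof}
Consider $f_J:=\psi_Jf$. Let $L=L_J$, let $\varrho$ be the value of $\orho$ at the centre of $J$, and put
\[
M:=\varrho\min\{\varrho^a,AL^{\eta-a/2}\},\qquad k_J:=n\varrho L,\qquad\ell:=L/k_J .
\]
Then $|f_J|\lesssim M$ and $|f_J(x)-f_J(z)|\lesssim M(|x-z|/L)^\gamma$ on $\R$. Every gap $I_k$ which meets $J^*$ has $\hat k\asymp1+k_J$. Fix $k_0\ge1$. Since $\eps\int_{I_k}\orho^{\,1+a}\lesssim n^{-2}\ell_k^{-a}$, the intervals with $k_J\le k_0$ contribute at most $C_{k_0}R$ in total.

Let $k_J>k_0$. The gaps which meet $J^*$ then have $\ell_k\asymp\ell$. For $\ell\le r\le L$ set
\[
\Theta_J(r):=\int(f_J*\phi_r)(u'*\phi_r)=\int(f_J*\phi_r*\phi_r)\,u' .
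\]
We have $|\int f_Ju'-\Theta_J(\ell)|\lesssim Mk_J^{-\gamma}\int_{J^*}|u'|$. After multiplication by $\eps$, these errors add up to $O(R)$.

Next, $\Theta_J'(r)=2\int(f_J*\partial_r\phi_r)(u'*\phi_r)$. Both $\partial_r\phi_r$ and $\phi_r'$ have mean zero, so
\[
|f_J*\partial_r\phi_r|\lesssim Mr^{\gamma-1}L^{-\gamma},\qquad|u'*\phi_r|(x)\lesssim\frac1r\int_{|z-x|<r/2}|e(x,z)|\,dz .
\]
Inserting these bounds in $\Theta_J(\ell)=\Theta_J(L)-\int_\ell^L\Theta_J'$, we find
\[
\eps|\Theta_J(\ell)|\lesssim\eps ML^{-\gamma}\iint_{J^*\times J^*}(|x-z|+\ell)^{\gamma-1}|e|\,dx\,dz\asymp\iint W_J|e|\,d\fm,
\]
where
\[
W_J:=\eps M\varrho^{-2}L^{-\gamma}(|x-z|+\ell)^{\gamma-1}|x-z|^a\,\one_{J^*\times J^*}.
\]
From $M\le\varrho^{1+a}$ we get $\|W_J\|_\infty\lesssim\max\{k_J^{a-1},k_J^{-\gamma}\}$. From $2\gamma>1$ we get
\[
\|W_J\|_{L^2(\fm)}^2\lesssim\eps^2M^2\varrho^{-2}L^{1-2\gamma}\int_0^{3L}r^{2\gamma-2+a}\,dr\lesssim\eps^2A^2L^{2\eta}.
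\]
We apply \eqref{W} to $\sum_JW_J$ and use the bounded overlap. This gives
\[
\eps\Big|\int fu'\Big|\le C_\eta A\eps\sqrt Q+Ck_0^{-\min\{1-a,\gamma\}}Q+C_{k_0}R .
\]
We conclude by taking $k_0$ large and then applying Lemma \ref{l:R}.
\end{proof}

\section{Proof of Theorem \ref{t}}\label{s:pf}

\paragraph{The case $0<a<1$} Let $\theta>0$ be small. By Lemma \ref{l:sigma}, we can choose $\tau$ in Section \ref{s:ref} with $\|\tau-\sigma\|_{H^{-s}}\le\theta$. We first show that
\begin{equation}\label{Qsmall}
\limsup_{n\to\infty}\sqrt Q/\eps\le C\theta .
\end{equation}

Let $L:=\theta^{4/a^2}$. Take a smooth cut-off $\psi$ with $\psi=0$ on $\{d\le L\}$, $\psi=1$ on $\{d\ge2L\}$ and $|\psi'|\lesssim1/L$. We split $p=a\zeta(a)\orho^{\,1+a}$ as $(1-\psi)p+\psi p$. Since $\orho^{\,a}\lesssim d^{-as}=d^{a^2/2-a/2}$, Lemma \ref{l:young} applies to a fixed multiple of $(1-\psi)p$, with $\eta=a^2/4$ and $A=\theta$. Thus
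\begin{equation}\label{outer}
\eps\Big|\int(1-\psi)pu'\Big|\le C\theta\eps\sqrt Q+C\theta Q+C_\theta\delta^2 .
\end{equation}

For the other part, note that $p'=\orho\,g'$. Define $\tilde g\in C^1([0,1])$ by $\tilde g'=(\psi p)'/\orho$ and $\tilde g(\frac12)=g(\frac12)$. Then $\tilde g=g$ on $\{d\ge2L\}$, and $|\tilde g|+d|\tilde g'|\lesssim L^{-as}$ on $\{d\le2L\}$. Lemma \ref{l:sigma} gives $\|(\tilde g-g)\one_{(0,1)}\|_{H^s}\lesssim\theta$. Let $c_\sigma$ be the constant value of $V*\sigma+g$ on $(0,1)$, and put
\[
f:=\tilde g+V*\tau-c_\sigma=(\tilde g-g)+V*(\tau-\sigma)\qquad\text{on }(0,1).
\]
Then $f\in C^1([0,1])$, and integration by parts gives
\[
\int_0^1\big((V*\tau)'u\orho-\psi pu'\big)=\int_0^1f'u\orho .
\]
As $s<\frac12$, multiplication by $\one_{(0,1)}$ is bounded on $H^s(\R)$ \cite[Ch.~1, Sec.~11]{LM}. Hence $\|f\one_{(0,1)}\|_{H^s}\lesssim\theta$. We extend $f$ to a $C^1$ function and cut it off within distance $r$ of $[0,1]$. By scaling, the two added pieces have $H^s$ norm at most $C_\theta r^{1/2-s}$. For small $r$ we obtain an extension $F\in C_c^1(\R)$, independent of $n$, with $\|F\|_{H^s}\lesssim\theta$.

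The uniform continuity of $F'$ gives $|F(x+v)-F(x)-F'(x)v|\le\theta|v|+C_\theta v^2$. By Lemma \ref{l:u},
\begin{equation}\label{inner}
\Big|\int f'u\orho\Big|\le\Big|\int F\,d(T_\#\orho-\orho)\Big|+\int(\theta|u|+C_\theta u^2)\orho\le C\theta\sqrt Q+C_\theta Q .
\end{equation}
We combine \eqref{min}, Proposition \ref{p:res}, Lemma \ref{l:R}, \eqref{outer} and \eqref{inner}:
\[
Q\le\big(C\theta\eps+Cn^{-1}+C_\theta\eps^2\big)\sqrt Q+(C\theta+C_\theta\eps)Q+C_\theta\delta^2 .
\]
For small $\theta$ and large $n$, the term proportional to $Q$ can be absorbed. Since $n^{-1}+\delta=o(\eps)$, this proves \eqref{Qsmall}.

Next we pass to the densities. From $(1+e_k)^{-a}\le2+\Psi(e_k)$, \eqref{geo2} and \eqref{strain} we get $n^{-2}(\ell_k^*)^{-a}\lesssim\delta^2+Q$. Also $\|\chi_k\|_{H^{-s}}^2\lesssim(\ell_k^*)^{-a}$. Lemmas \ref{l:phi} and \ref{l:u}, with $T_\#\rho=T_\#\orho+\eps T_\#\tau$, now give
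\begin{equation}\label{fin}
\Big\|\tphi-\orho-\frac Nn\eps\,T_\#\tau\Big\|_{H^{-s}}\lesssim\delta+\sqrt Q .
\end{equation}
We claim that $T_\#\tau\to\tau$ in $H^{-s}$. We have $|\tau|\le C_\tau\orho$ and $Q\to0$, so Lemma \ref{l:u} gives convergence in distributions. By \eqref{B} and Lemma \ref{l:strain},
\[
\big|\|T_\#\tau\|_V^2-\|\tau\|_V^2\big|\le C_\tau\iint(\Psi(e)+|e|)\,d\fm\to0 .
\]
Weak convergence together with convergence of the Hilbert norms proves the claim. By \eqref{Qsmall} and \eqref{fin},
\[
\limsup_{n\to\infty}\|n^{1-a}(\tphi-\orho)-\sigma\|_{H^{-s}}\le C\theta .
\]
Since $\theta$ is arbitrary and $\sigma\ne0$ by Lemma \ref{l:sigma}, part (i) follows.

\paragraph{The case $a=0$} Now $\tau=0$ and $\eps\asymp\delta=1/n$. By \eqref{min}, Proposition \ref{p:res} and Lemmas \ref{l:R} and \ref{l:young},
\[
Q\le Cn^{-1}\sqrt Q+\tfrac12Q+Cn^{-2}.
\]
Hence $Q\lesssim n^{-2}$, and Lemmas \ref{l:phi} and \ref{l:u} yield \eqref{logref}. Moreover, \eqref{strain} gives $\Psi(e_k)\le C$, so that $\ell_k^*\asymp\ell_k$ for all $k$. In particular $\ell_1^*\asymp n^{-1/\beta_0}$ and $\ell_n^*\asymp n^{-1/\beta_1}$, and the supports of $\chi_1$ and $\chi_n$ stay a fixed distance apart.

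These statements and \eqref{logref} are preserved by affine changes of variables, so we may return to the original coordinates. There,
\[
\|\chi_k\|_{H^{-1/2}}^2=\int_\R\Big(\frac{\sin\pi\ell_k^*\omega}{\pi\ell_k^*\omega}\Big)^2\frac{d\omega}{\sqrt{1+\omega^2}}=2\log\frac1{\ell_k^*}+O(1).
\]
The inner product of $\chi_1$ and $\chi_n$ is $O(1)$, because the Bessel kernel is bounded away from the origin. With $c_i=\beta_i/2$ we obtain
\[
\|c_0\chi_1+c_1\chi_n\|_{H^{-1/2}}^2=\frac{\beta_0+\beta_1}2\log n+O(1).
\]
Since $\beta_0+\beta_1=1+n_{\rm soft}$, part (ii) follows from \eqref{logref}. \qed

\section{Comparison with numerical computations}\label{s:num}

In \cite[Sec.~7]{KM}, the squared error in the energy norm is computed for $V=V_a$ in two cases: with two hard edges and with two soft edges. The table lists the decay exponents reported there between $n=2^{11}$ and $n=2^{12}$, and the limits that follow from Theorem \ref{t}.
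\begin{center}
\begin{tabular}{lcccc}
\toprule
&$a=0$&$a=\frac14$&$a=\frac12$&$a=\frac34$\\
\midrule
two hard edges&1.90&1.34&0.86&0.55\\
two soft edges&1.86&1.59&1.07&0.55\\
\midrule
Theorem \ref{t}&2&1.5&1&0.5\\
bound \eqref{old}&1&0.75&0.5&0.25\\
\bottomrule
\end{tabular}
\end{center}
For $a=0$, the law $n^{-2}\log n$ has the apparent exponent $1.87$ in this range. The largest deviation occurs at $a=\frac14$. Slow convergence is plausible there, since the edge error $\delta=n^{-4/5}$ in \eqref{fin} is only slightly smaller than the main term $n^{-3/4}$.

\end{document}
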